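# Zielonka's theorem with near-linear memory per process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a trace-closed automaton with $N$ states over $n$ processes can be implemented by a deterministic asynchronous automaton in which every process stores $O(n\log^5 n\,(\log N+\log^3 n))$ bits, independently of the length of the trace. The best published bound is $O(n^4+n^2\log N)$ bits. In our implementation every process knows the state reached on its causal past. For such implementations $\Omega(n\log N)$ bits are necessary, so the bound is optimal up to a factor polylogarithmic in $n$. We also solve the gossip problem of Mukund and Sohoni with $O(n\log^2 n)$ bits per process, against a lower bound of $n-2$.

## 1 Introduction

Mazurkiewicz traces [11] describe the executions of a fixed set of processes that synchronize on shared actions. Zielonka's theorem [14] states that every regular trace language is accepted by a deterministic asynchronous automaton. It turns a global specification into a distributed finite-state implementation, and the cost of doing so has been studied ever since.

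Let $n$ be the number of processes and $N$ the number of states of the specification. Zielonka's construction is doubly exponential in $n$. Genest and Muscholl [7] made it simply exponential. Genest, Gimbert, Muscholl and Walukiewicz [6] then obtained $4^{n^4}N^{n^2}$ local states, which is still the reference bound for general architectures (see [10]). They also proved that $2^{\Omega(n)}$ states are needed by locally rejecting automata, for specifications of polynomial size. For tree and tree-like architectures, $O(N^2)$ states suffice [9, 10].

These general constructions rest on the *gossip problem*: processes that meet must decide which of them has the more recent information on each other process. Mukund and Sohoni [13] solve it with bounded time-stamps, using $O(n^2\log n)$ bits per process. Adsul, Gastin, Kulkarni and Weil [1] recently derived both Zielonka's theorem and a gossip automaton from the expressive completeness of a local past propositional dynamic logic. Their automata are cascades of one-process devices, but they note that their gossip construction is inefficient in size.

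Our main result determines the memory needed, up to polylogarithmic factors. Each process can know the state of the specification on its causal past with $n\log N\cdot\log^{O(1)}n$ bits, and $\Omega(n\log N)$ bits are necessary for this. In particular, the exponent of $N$ in Zielonka's theorem drops from $n^2$ to $n\log^{O(1)}n$, and the gap between $2^{\Omega(n)}$ and $2^{O(n^4)}$ left in [6] is essentially closed.

The earlier constructions are at least quadratic because a process records what each process knows about each other process. We avoid this with three ingredients.

1. We linearize traces in a depth-first order, in which every causal past is a union of $n$ intervals.
2. We introduce $O(\log n)$ nested clocks. A clock advances only when almost all the processes of a group have taken part. Hence a process that lags far behind a group has lost track of almost all its members, and can charge a long time-stamp to them.
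3. Everything that a group must remember for a long time is spread over its members as *tokens*, a few per process. Losing track of one process then creates little uncertainty.

Several tools come from elsewhere. Clocks that advance on hearing from a quorum are Ford's threshold logical clocks [5]. Lemma 4 adapts the common-core argument of distributed computing (see [2]). We use the deterministic coin tossing of Cole and Vishkin [3], iterated as in [12], and the diamond lemma of [4]. The reuse of names that are no longer in circulation goes back to [8, 13, 14].

Section 2 sets up notation and the depth-first order. Section 3 proves the main theorem. Section 4 gives the applications and the lower bounds, and Section 5 concludes.

## 2 Traces and their depth-first order

### 2.1 Basic notions

We fix $n\ge2$ processes and a finite alphabet in which each letter $a$ has a non-empty set $\mathrm{loc}(a)$ of processes. Two letters are *independent* if these sets are disjoint. A *trace* is a word up to commutation of adjacent independent letters, seen as a labelled partial order of *events*. An *ideal* is a downward closed set of events, and ${\downarrow}e=\{f\mid f\le e\}$ is a *principal* ideal. The *view* of a process is the past of its last event.

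A *diamond automaton* $\mathcal A$ is a complete deterministic finite automaton in which independent letters act as commuting maps. It reaches a well-defined state $\mathcal A(t)$ on each trace $t$.

A (deterministic) *asynchronous automaton* gives each process a finite set of local states. A letter $a$ acts by a function on the tuple of local states of $\mathrm{loc}(a)$. We say that it *tracks* $\mathcal A$ if, after every trace $t$,

- the local state of each process determines the state of $\mathcal A$ on its view, and
- the tuple of all local states determines $\mathcal A(t)$.

**Lemma 1** ([4]). *Let $Y$ be a set of processes and $s$ a state of $\mathcal A$. Suppose that the letters of $u$ involve no process of $Y$, and those of $v$ involve only processes of $Y$. Then $s\cdot uv$ is determined by $Y$, $s$, $s\cdot u$ and $s\cdot v$.*

*Proof.* For other such words $u',v'$ with the same effects on $s$, we have $s\cdot uv=s\cdot u'v=s\cdot vu'=s\cdot v'u'$. ∎

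### 2.2 Pair traces

We arrange for every event to involve exactly two processes. Each process $p$ simulates a private auxiliary process, with which it shares its local letters. A letter $a$ with processes $p_1,\dots,p_k$, where $k\geq 2$, is replaced by a *block* of events on
$$\{p_1,p_2\},\dots,\{p_{k-1},p_k\},\{p_{k-2},p_{k-1}\},\dots,\{p_1,p_2\}.$$
The event on $\{p_{k-1},p_k\}$ carries $a$, and the others are *silent*. The processes of $\mathrm{loc}(a)$ can simulate the block in one transition.

Events carrying dependent letters are ordered, so $\mathcal A(D)$ is well defined for every ideal $D$. At the end of a block, the view of a process meets exactly the blocks of the events of its original view, and it contains their letters. This transformation doubles $n$. Until Section 4, all traces are such *pair traces*, with arbitrary silent events allowed, and $n$ is their number of processes.

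We add a least event $\bot$, shared by all processes and contained in all ideals. An *$s$-edge* is a pair $(u,s)$ where $u$ is an event of process $s$. Its *tail* is $u$, and its *head* is the next event of $s$, if there is one. The *predecessors* of an event are the tails of its two incoming edges. A *path* is a sequence of edges in which the head of each is the tail of the next.

For an ideal $D$, let $E(D)$ be the set of edges with tail in $D$. A *hole* of $D$ is an edge of $E(D)$ with no head in $D$. There is one hole per process.

### 2.3 The depth-first order

We give events and edges *addresses*, which are words of processes ordered lexicographically.

- The address of $\bot$ is empty.
- The address of $(u,s)$ is that of $u$ followed by $s$.
- The address of any other event is the larger of the addresses of its two incoming edges.

An address depends only on the past, and spells a path from $\bot$. So distinct edges have distinct addresses, and we order edges accordingly. Addresses increase along the causal order. We say that an event or an edge *extends* an edge $z$ if its address has that of $z$ as a prefix.

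Following the path spelled by an address gives two facts. Every event outside $D$ extends a hole of $D$. An edge lies outside $E(D)$ if and only if it properly extends a hole of $D$.

Cut the sorted list $E(D)$ just after each hole, and call the resulting pieces the *runs* of $D$. The two facts give:

> If $D\subseteq D'$, then every run of $D$ is an interval of $E(D')$, contained in one run of $D'$.

## 3 A near-linear construction

**Theorem 2.** *Every diamond automaton with $N\ge2$ states over $n$ processes is tracked by an asynchronous automaton whose local states have $O(n\log^5n\,(\log N+\log^3n))$ bits.*

*Overview of the proof.* A process keeps $O(n\log^5n)$ edges of its view. For each of them it stores the state of $\mathcal A$ reached just before that edge in the depth-first order. When two processes meet, the edges kept by both cut the union of their views into segments. We ensure that one of the two processes knows each segment entirely, so that Lemma 1 yields the new states.

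Section 3.1 introduces clocks and tokens. Section 3.2 reduces the theorem to two propositions. The first chooses the kept edges and is proved in Section 3.3. The second compares them in bounded memory and is proved in Section 3.4.

### 3.1 Quorum clocks and their properties

Let $M_1=n$ and $M_{j+1}=\lceil0.98M_j\rceil-1$, until $M_L=2$ and $M_{L+1}=1$. Then $L=O(\log n)$.

We define *regions* and *clocks* by induction on the *scale* $j$. The only region of scale 1 consists of all events other than $\bot$. Let $e$ lie in a region $R$ of scale $j\le L$. Let $\tau$ be the largest clock of a predecessor of $e$ in $R$, or $0$ if there is none. Consider the processes of $e$ together with those of the events $f<e$ of $R$ with clock $\tau$.

- If there are more than $M_{j+1}$ of them, then $e$ *ticks* and $\mathrm{ck}(e)=\tau+1$.
- Otherwise $\mathrm{ck}(e)=\tau$.

The regions of scale $j+1$ are the sets of events of one region of scale $j$ with the same clock. An edge has the regions and clocks of its tail.

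By induction, regions are convex and clocks are monotone within a region. At scale $L$ every event ticks. So the edges of one process are strictly ordered by the lexicographic order of their $L$ clocks.

Fix a region $R$ of scale $j\le L$, and write $M=M_j$. For $e\in R$, let $Q_\tau(e)$ be the set of processes having an event $f\le e$ in $R$ with $\mathrm{ck}(f)\ge\tau$. Let $W(e)=Q_0(e)$. The definition of the clock at scale $j-1$ gives $|W(e)|\le M$. Considering a minimal event below $e$ with clock greater than $\tau$ gives:

**(Q)** If $\tau<\mathrm{ck}(e)$, then at least $0.98M$ processes have an event $f\le e$ in $R$ with clock $\tau$ or $\tau+1$. In particular $|Q_\tau(e)|\ge0.98M$.

**Lemma 3.** *On the events of $R$ with clock at least 2, the relation $Q_1(e)\cap Q_1(e')\ne\emptyset$ is an equivalence. For equivalent events, $|W(e)\cup W(e')|\le1.02M$.*

*Proof.* Let $s\in Q_1(e)\cap Q_1(e')$, and let $f$ be the first event of $s$ in $R$ with positive clock. Then $W(f)\subseteq W(e)\cap W(e')$ and $|W(f)|\ge0.98M$, which gives the bound. It follows that $|Q_1(e)\cap Q_1(e')|\ge0.94M$. Two subsets of $W(e')$ of this size intersect, whence transitivity. ∎

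The classes are called *clusters*. Comparable events of $R$ with clock at least 2 lie in the same cluster. Within a cluster, the sets $Q_\tau(e)$ and $Q_{\tau'}(e')$ given by (Q) share at least $0.94M$ processes.

**Lemma 4.** *Let $C$ be a cluster.*

1. *If an ideal $D$ contains an event of $C$ with clock $v$, then the events of $C\setminus D$ take at most $3n$ clock values that are at most $v$.*
2. *If $x_0<\dots<x_{3n}$ are events of $C$ with distinct clocks, then $x_0\le g$ for every $g\in C$ with $\mathrm{ck}(g)\ge\mathrm{ck}(x_{3n})$.*

*Proof.* Let $e\in C$ and $2\le\tau\le\mathrm{ck}(e)$. We first find $y\in R$, with clock at least $\tau-2$, below all the events of $C$ with clock at least $\tau$.

For $s\in Q_{\tau-1}(e)$, let $f_s$ be the first event of $s$ in $R$ with clock at least $\tau-1$. Each $Q_{\tau-2}(f_s)$ is a subset of $W(e)$ of size at least $0.98M$. So some process $r$ belongs to at least $0.96M$ of these sets. Let $y$ be the first event of $r$ in $R$ with clock at least $\tau-2$. Then $y\le f_s$ for at least $0.96M$ processes $s$. If $e'\in C$ has clock at least $\tau$, then $Q_{\tau-1}(e')$ contains one of them by Lemma 3, and $y\le e'$.

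Now let $f\in C\setminus D$ have clock $\tau\le v$. The event $y$ for $\tau$ lies in $D$ and below $f$. A path from $y$ to $f$ contains a hole of $D$, which lies in $R$ and has clock in $[\tau-2,\tau]$. There are $n$ holes, which proves (1). Statement (2) is (1) applied to $D={\downarrow}g$. ∎

Let $F=100n$. The *phase* of $e\in R$ is $\mathrm{ph}(e)=\lfloor\mathrm{ck}(e)/F\rfloor$. For $\sigma\ge1$, the first event of a process $s$ in phase $\sigma$ of $R$ is its *entry* in $\sigma$. If $s$ shows $3n+1$ clock values in this phase, its first event with the $(3n+1)$-th value is its *confirmation* of $\sigma$. Lemma 4 gives:

**(S)** An entry confirmed by $x$ lies below every event of its cluster with clock at least $\mathrm{ck}(x)$, and in particular below those of later phases.

**Lemma 5.** *If $g\in R$ and $1\le\sigma<\mathrm{ph}(g)$, then at least $0.9M$ processes confirm $\sigma$ in $R\cap{\downarrow}g$.*

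*Proof.* Apply (Q) to the $F-1$ values $\tau$ such that $\tau$ and $\tau+1$ are in phase $\sigma$. A process that does not confirm is counted at most $6n$ times. So the number $k$ of confirming processes satisfies $k(F-1)+6nM\ge0.98M(F-1)$. ∎

A *token system* with integer parameter $\theta$ works as follows in each region $R$. Every process $s$ has $2\theta+3$ numbered slots. At each of its entries $a$, it does two things.

- It *flags* those of its earlier tokens that are *dispensable* in ${\downarrow}a$.
- If it has a free slot, it makes the edge $(a,s)$ a *token* and puts it in that slot.

If $s$ later confirms this phase, it *releases* the flagged tokens and frees their slots. A token is *held* in $D$ if it is in $E(D)$ and is not released by an event of $D$.

The meaning of "dispensable" depends on the system. It must satisfy, for all $y\in R$:

**(T1)** A token dispensable in ${\downarrow}y$ is dispensable in ${\downarrow}a$ whenever $y\le a\in R$.

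**(T2)** All but at most $\theta M$ of the tokens of $R$ in $E({\downarrow}y)$ are dispensable in ${\downarrow}y$.

**Lemma 6.** *If $g\in R$ and $1\le\sigma<\mathrm{ph}(g)$, then in $R\cap{\downarrow}g$ some process places a token in phase $\sigma$ and confirms $\sigma$.*

*Proof.* For $\sigma\le3$, every process has a free slot, and Lemma 5 applies. Let $\sigma\ge4$. By Lemma 5, at least $0.7M$ processes confirm all of $\sigma-3$, $\sigma-1$ and $\sigma$ below $g$. Also, ${\downarrow}g$ contains a confirmed entry $y$ of phase $\sigma-2$.

Let $s$ be one of these processes. By (S), its entry in $\sigma-3$ is below $y$, and its entry in $\sigma-1$ is above $y$. So when it enters $\sigma$, it holds only tokens of $E({\downarrow}y)$ that are not dispensable in ${\downarrow}y$, and at most two others. By (T2), some such $s$ holds at most $2\theta+2$ tokens, and therefore places one. ∎

### 3.2 Reduction to selections and time-stamps

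A *selection of weight $B$* assigns to each principal ideal $D$ a set $\mathrm{Keep}(D)\subseteq E(D)$ of *kept* edges. This set contains the holes of $D$, and:

**(K1)** If $D\subseteq D'$, then $\mathrm{Keep}(D')\cap E(D)\subseteq\mathrm{Keep}(D)$.

**(K2)** For each $j\le L$, at most $BM_j$ edges of $\mathrm{Keep}({\downarrow}y)$ lie in the scale-$j$ region of $y$.

Taking $j=1$, we see that a view keeps at most $(B+1)n$ edges.

We use the following notation for a *meeting*. The new event $e$ involves $p$ and $q$, and has predecessors $g_p$ and $g_q$. We let $V={\downarrow}g_p$, $V'={\downarrow}g_q$ and $T=V\cup V'$, so that ${\downarrow}e=T\cup\{e\}$.

A *gap of $V$* is a hole of $V$ whose head is in $T$, and similarly for $V'$. Gaps lie in $E(V)\cap E(V')$, so no gap extends another. The events of $T\setminus V$ are exactly those that extend a gap of $V$.

An edge is *common* if both $V$ and $V'$ keep it. An edge of $E({\downarrow}e)$ is a *candidate* if it is kept by each of $V,V'$ of which it is an edge. In particular the two outgoing edges of $e$ are candidates. By (K1), $\mathrm{Keep}({\downarrow}e)$ consists of candidates.

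**Proposition 7.** *For every selection of weight $B$, the processes can maintain time-stamp data of $O(Bn\log^2n)$ bits each, with one item for each kept edge, as follows. At every meeting, the data of $p$ and $q$ determine:*

1. *which items denote the same edge, and whether each edge kept by one view is an edge of the other;*
2. *at each scale, whether $e$ is an entry or a confirmation of $p$ or $q$, and which kept edges lie in the region of $e$.*

*Given in addition which candidates belong to $\mathrm{Keep}({\downarrow}e)$, they determine the new data of $p$ and $q$.*

**Proposition 8.** *There is a selection of weight $O(\log^5n)$ with the following properties.*

1. *At every meeting, if $b<c$ are gaps, one of $V$ and the other of $V'$, then some common edge $z$ satisfies $b<z\le c$.*
2. *With $O(\log^3n)$ extra bits per kept edge and per process, $\mathrm{Keep}({\downarrow}e)$ and the new extra bits can be computed from the sorted list of candidates and the information in Proposition 7.*

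The proofs are deferred. We first derive the theorem.

*Proof of Theorem 2.* A *cut* of $V$ is a kept edge or one of two sentinels $\pm\infty$, which count as common. For an ideal $D$, let $D[z]$ be the ideal of its events with address less than $z$. A process with view $V$ stores:

- the data of Propositions 7 and 8, with the cuts in sorted order;
- the state $\mathcal A(V[z])$ for each cut $z$;
- for each process $r$, the last cut $z$, if any, such that $V$ has a letter involving $r$ at an address at least $z$.

This takes the announced number of bits. We describe the update at a meeting.

By Proposition 7, we know the common edges, the gaps and the candidates. A *segment* is an interval $[y,y')$ between consecutive common cuts. By Proposition 8(1), no segment contains gaps of both views. Whatever extends a gap lies in the segment of that gap. So in a segment with no gap of $V$, the ideals $T$ and $V$ have the same events and edges. We then say that $V$ *leads* the segment; otherwise $V'$ does. The candidates in each segment are cuts of its leader, so we can sort them all.

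We compute $\mathcal A(T[z])$ from left to right. Suppose that $\mathcal A(T[y])$ is known and that $V$ leads $[y,y')$. Let $z\le y'$ be a later cut of $V$. Write $V[z]=V[y]u$ and $T[y]=V[y]v$. Then $T[z]=V[y]vu$.

Let $Y$ be the set of processes involved in no letter of $V$ at an address at least $y$. It is known from the stored data. The letters of $u$ avoid $Y$. The letters of $v$ involve only $Y$, since otherwise one of them would be below an event of $V$, and hence in $V$. Lemma 1 now gives $\mathcal A(T[z])$.

Next, for $z\in[y,y')$, the ideal $T$ has a letter involving $r$ at an address at least $z$ if and only if $V$ has one at least $z$ or $V'$ has one at least $y'$. So this information is known for all candidates.

Finally, let $h$ be the larger incoming edge of $e$. It is a hole of $T$, hence a candidate. Insert the two new edges just after $h$, with the state $\mathcal A(T[h])$. Apply the letter of $e$, if any, to the states of all the cuts after $h$, and record its position. This is correct because $e$ is maximal. Propositions 8(2) and 7 complete the update.

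The state stored at $+\infty$ is the state of $\mathcal A$ on the view. From the tuple of all local states, one obtains $\mathcal A(t)$ by simulating silent events on $\{1,2\},\{2,3\},\dots,\{n-1,n\}$. ∎

### 3.3 Construction of the selection

We prove Proposition 8.

#### 3.3.1 Markers

**Lemma 9.** *Let $y\in R$. The edges of $E({\downarrow}y)$ that lie in $R$ form at most $M$ intervals and include at most $M$ holes of ${\downarrow}y$. Hence they meet at most $2M$ runs.*

*Proof.* The path spelled by the address of such an edge enters $R$ through an edge with tail outside $R$ and head in $R\cap{\downarrow}y$. Each process of $W(y)$ has at most one such edge. Its proper extensions in $E({\downarrow}y)$ form an interval, and they lie in $R$ by convexity. The holes in $R$ belong to distinct processes of $W(y)$. ∎

At each scale $j\le L$ we use a token system whose tokens are called *markers*. A marker of $R$ is dispensable in $D$ if its run in $D$ contains markers of $R$, held or not, both before and after it. Condition (T1) is clear. Lemma 9 gives (T2) with $\theta=4$, so there are 11 slots. We also regard every edge as a marker of scale $L+1$, which is never released.

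Let $H=3F$. The *label* of a marker of scale $j$ consists of:

- its process;
- its slot number (1 if $j=L+1$);
- the number of scale-$j$ regions that its process has visited so far, modulo $H^L+2$.

Labels have $\lambda=O(\log^2n)$ bits. Let $\rho=4\lambda$ and $\ell^*=\lceil\log_2(11n(H^L+2))\rceil$.

#### 3.3.2 Thinning the markers

For each scale and each ideal $D$, we define sets $\mathrm{Cert}_\ell(D)\subseteq\mathrm{Pos}_\ell(D)$ of *certain* and *possible* markers of level $\ell\le\ell^*$. The elements of the difference are *uncertain*.

The set $\mathrm{Pos}_0(D)$ consists of the markers held in $D$. Such a marker is certain if its process has left the marker's region in $D$, or if the scale is $L+1$. So at each scale, a process has at most 11 uncertain markers of level 0.

For distinct labels $\alpha,\alpha'$, let $\chi(\alpha,\alpha')=2i+\alpha_i$, where $i<\lambda$ is the first position at which they differ. Let $\chi(\alpha,\alpha)=0$. If $\alpha\ne\alpha'\ne\alpha''$, then $\chi(\alpha,\alpha')\ne\chi(\alpha',\alpha'')$.

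A marker $z\in\mathrm{Cert}_\ell(D)$ is *decided* if, within its run, it has a predecessor $z^-$ and two successors $z^+,z^{++}$ in $\mathrm{Pos}_\ell(D)$, all certain. It is then *chosen* if, on labels,
$$\chi(z^-,z)>\chi(z,z^+)<\chi(z^+,z^{++}).$$
The set $\mathrm{Cert}_{\ell+1}(D)$ consists of the chosen markers. The set $\mathrm{Pos}_{\ell+1}(D)$ consists of the chosen markers and the undecided elements of $\mathrm{Pos}_\ell(D)$.

A marker decided in $D$ has the same three neighbours in every larger ideal. By induction on $\ell$, for $D\subseteq D'$,
$$\mathrm{Cert}_\ell(D)\subseteq\mathrm{Cert}_\ell(D'),\qquad \mathrm{Pos}_\ell(D')\cap E(D)\subseteq\mathrm{Pos}_\ell(D).\tag{1}$$

For $D={\downarrow}y$, we let $\mathrm{Keep}(D)$ consist of the following edges.

- **(a)** The holes of $D$.
- **(b)** At each scale $j\le L$, the markers of the region of $y$ that are not dispensable in $D$.
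- **(c)** At each scale and level $\ell$, the uncertain markers. Also the certain markers that are separated by fewer than $\rho$ certain markers from an end of their run, or from an uncertain marker in their run.

*Condition (K1).* It is clear for (a). For (b), if $y\le y'$ and $E({\downarrow}y)$ contains a marker of the region of $y'$, then $y$ lies in that region, and (T1) applies.

For (c), let $z\in E(D)$ be kept by $D'\supseteq D$ at level $\ell$. By (1), $z\in\mathrm{Pos}_\ell(D)$. Suppose that it is certain in $D$, and move from $z$ towards the uncertain marker or run end that justifies keeping it in $D'$. By (1), we meet an uncertain marker or a run end of $D$ after fewer than $\rho$ certain markers of $D$.

*Condition (K2).* Call *seeds* the run ends and the uncertain markers of level 0. By induction, an uncertain marker of level $\ell$ is separated from some seed by at most $2\ell$ elements of $\mathrm{Pos}_\ell$. So a marker kept at level $\ell$ is within $O(\rho+\ell^*)$ elements of $\mathrm{Pos}_\ell$ of a seed.

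Thus an interval containing $k$ seeds contains $O((k+1)(\rho+\ell^*))$ kept markers for each scale and level. By Lemma 9, the edges in the region of $y$ form at most $M$ intervals, which contain $O(M)$ seeds per scale. Rules (a) and (b) contribute $O(LM)$ edges. The weight is therefore $O(L\,\ell^*(\rho+\ell^*))=O(\log^5n)$.

#### 3.3.3 Separating the gaps

*Proof of Proposition 8(1).* We may assume that $b$ is a gap of $V'$, that $c$ is a gap of $V$, and that there is no gap between them. Let $w$ be the interval of $E(T)$ that starts after the last extension of $b$ and ends with $c$. Then $w\subseteq E(V)\cap E(V')$.

If $w$ contains a hole of $T$, this hole is common and we are done. Otherwise $w$ lies in one run of $T$. It is an initial part of a run of $V'$ and a final part of a run of $V$.

Let $j$ be the least scale at which the edges in $w$ of some process show more than $H$ clock values in one region. If there is no such scale, let $j=L+1$. The edges in $w$ of any process meet at most $H^{j-1}$ regions of scale $j$. Hence the scale-$j$ markers of $w$ that are held in $T$ have distinct labels, and there are at most $2^{\ell^*}$ of them.

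*Step 1: there is at least one such marker.* This is clear if $j=L+1$. Otherwise, take a process showing more than $H$ clock values in a region $R$. Let $C$ be the cluster of those of its events in $R$ that have clock at least 2. Let $D$ be the ideal of events of $T$ whose address is less than that of the first edge of $w$. Let $v$ be the largest clock in $D\cap C$, or 1 if this set is empty.

At most one edge in $w$ of this process has its tail in $D$. By Lemma 4(1), at least $H-3n-3\ge2F$ of its clock values exceed $v$. So some edge of $w$ has a tail $g\in C$ with $\mathrm{ck}(g)\ge v+2F$.

Apply Lemma 6 to $g$ and $\sigma=\lfloor v/F\rfloor+1$. We get a marker of $C$ whose tail is outside $D$ and whose head is in ${\downarrow}g$. It therefore lies in $w$.

Let $z_1$ and $z_2$ be the first and last markers of $C$ in $w$, and suppose that both are released in $T$. For $i=1,2$, let $x_i$ be the confirmation that releases $z_i$, and let $a_i$ be the corresponding entry. Then $z_i$ is dispensable in ${\downarrow}a_i$.

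The run of $z_1$ in ${\downarrow}a_1$ contains an earlier marker of $R$. This marker belongs to $C$, so it comes before $w$. Hence the run contains the last edge before $w$, which extends $b$, and this edge is not a hole of ${\downarrow}a_1$. So $a_1$ is above the head of $b$. In the same way, the run of $z_2$ in ${\downarrow}a_2$ continues beyond $c$, so $a_2$ is above the head of $c$.

By (S), whichever of $x_1,x_2$ has the larger clock is above both $a_1$ and $a_2$. It is thus above the head of $b$, which is not in $V'$, and above the head of $c$, which is not in $V$. This contradicts its membership in $V\cup V'$.

*Step 2: some marker of $w$ is common.* We work at scale $j$. If a marker of $w$ is uncertain in $T$ at some level, then by (1) it is uncertain in both views, hence common. So assume that there is none.

Consecutive markers are never both chosen. The number of markers of $\mathrm{Cert}_\ell(T)$ in $w$ is therefore at least halved, rounding up, from each level to the next. Let $\ell\le\ell^*$ be the last level at which this number $k$ is positive.

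If $\ell=\ell^*$, then $k=1$. Otherwise all $k$ markers are decided and none is chosen. Their labels are distinct, so the $k-1$ values of $\chi$ on consecutive pairs have no two equal neighbours and no interior local minimum. These values first increase and then decrease, and they are less than $2\lambda$. Thus $k\le\rho$.

Take any of these $k$ markers. By (1), in each view it is either uncertain or separated from an end of its run by fewer than $\rho$ certain markers. Both views keep it. ∎

#### 3.3.4 Maintaining the selection

*Proof of Proposition 8(2).* For each kept edge and each scale, we store its label if it is a marker, and the last levels at which it is possible and certain. Each process also stores its own slots, flags and region counters.

Let $D={\downarrow}e$. We know the holes of $D$, and hence the runs. We also know the markers placed or released at $e$. We compute the status in $D$ of every candidate $z$, by induction on the level.

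At level 0, the status of an old edge is that in the view which is more recent on its process. It is then corrected if $e$ releases it or makes its process leave the region.

Suppose that level $\ell$ is known and that $z\in\mathrm{Cert}_\ell(D)$; the other cases are immediate. If one of the views has $z$ as an edge that is certain or not possible at level $\ell+1$, then (1) gives the answer. Otherwise $z$ is uncertain at level $\ell+1$ in each view of which it is an edge.

Let $x$ be one of the neighbours $z^-,z^+,z^{++}$ of $z$ in $D$, and let $U\in\{V,V'\}$ have $x$ as an edge. Then $x\in\mathrm{Pos}_\ell(U)$. There are two cases.

- The run of $x$ in $U$ ends between $x$ and $z$.
- The run contains $z$. Then $z$ is uncertain at level $\ell$ in $U$, or at most one possible marker separates it from an uncertain marker or a run end.

In both cases, at most three certain markers separate $x$ from an uncertain marker or a run end of $U$. So $U$ keeps $x$.

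Thus those of the three neighbours that exist are candidates. We read them off the sorted list, and obtain the status of $z$ at level $\ell+1$.

Finally, rules (b) and (c) select the first few elements of some kind, counted from a run end or from an uncertain marker. All these elements are candidates by (K1). So applying the rules to the list of candidates gives exactly $\mathrm{Keep}(D)$. Rule (b) also tells $p$ and $q$ which markers to flag. ∎

### 3.4 Construction of the time-stamps

We prove Proposition 7. Everything below is done at each scale $j\le L$.

At a meeting, call $g\in T$ *$R$-terminal* if one of its outgoing edges has no head in $T\cap R$. The events $g_p$ and $g_q$ are $R$-terminal for every $R$. Convexity gives:

**(P)** Let $g$ be $R$-terminal and $a\in T\cap R$. Let $u\in R$ be below both. Then every path from $u$ to $g$, prolonged by that outgoing edge, contains a hole of ${\downarrow}a$.

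#### 3.4.1 Beacons

We use a second token system, whose tokens are called *beacons*. An edge with tail $f\in R$ *points to* up to three beacons of $R$. Ties in the following definitions are broken by process number.

- It points to the beacon that its own process has placed in the phase of $f$, if any.
- It points to $\mathrm{next}(f)$. If $f$ is a confirmation for a process that placed a beacon in this phase, $\mathrm{next}(f)$ is that beacon. Otherwise it is copied from a predecessor in the same region and phase, if one has it.
- It points to $\mathrm{cur}(f)$. This is copied from a predecessor in the same region and phase. If there is no such predecessor, it is the value of $\mathrm{next}$ at a predecessor in the previous phase of $R$ that has one.

A beacon is *referenced* in a principal ideal $D$ if an edge of $\mathrm{Keep}(D)$ points to it. Otherwise it is dispensable.

If $z$ points to $\beta$, there is a path from $\beta$ to $z$ all of whose edges point to $\beta$. If $\beta\in E(D)$ and $z\notin E(D)$, this path contains a hole of $D$. With (K1), this gives:

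**(B)** If $\beta\in E(D)$ is referenced in $D'\supseteq D$, then it is referenced in $D$. If a hole of $D'$ points to it, so does a hole of $D$.

Hence (T1) holds, and a beacon referenced in $D$ is held in $D$. Condition (K2) gives (T2) with $\theta=3B$. By Lemma 6, whenever $\mathrm{ph}(f)\ge2$, the beacon $\mathrm{cur}(f)$ is defined. It has phase $\mathrm{ph}(f)-1$ and is confirmed in ${\downarrow}f$.

#### 3.4.2 Reusing identifiers

Let $x$ be an $s$-edge in $R$. Let $\kappa(x)$ be the number of clock values less than $\mathrm{ck}(x)$ that $s$ has shown in $R$. With $G=4F$, the *generation* of $x$ is $\gamma(x)=\lfloor\kappa(x)/G\rfloor$. Each generation of $s$ in $R$ will receive an *identifier*.

The *stamp* of $x$ consists of the identifiers of $\gamma(x)$ and $\gamma(x)-1$ (when it exists), and of $\kappa(x)\bmod G$. A beacon is represented by its process, the identifier of its generation, and $\kappa\bmod G$.

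Let $\mathrm{Hold}(x)$ consist of $\gamma(x)$, of $\gamma(x)-1$, and of the generations of the beacons of $R$ that $s$ holds at the tail of $x$. Let $\mathrm{Hold}_\gamma$ be this set at the first edge of generation $\gamma$. Generations never return to these sets:
$$\text{if }\gamma\le\gamma(x)\text{ and }\gamma'\in\mathrm{Hold}(x),\ \gamma'\le\gamma,\text{ then }\gamma'\in\mathrm{Hold}_\gamma.\tag{2}$$

For $f\in R$, let $\Pi(f)$ be the set of the at most $3M$ beacons of $R$ pointed to by holes of ${\downarrow}f$. The *birth* of a beacon $\beta$, for $s$, is the generation of the first $s$-edge in $R$ whose tail is above or equal to that of $\beta$. At an $s$-edge $x$ with tail $f$, the *protected* generations are $0$, $\gamma(x)-1$, $\gamma(x)$, and those within distance 1 of the birth of some $\beta\in\Pi(f)$.

Process $s$ keeps a table of the identifiers of $\mathrm{Hold}_\gamma$, for each protected $\gamma\le\gamma(x)$. It also records which births protect which generations. By (B), a beacon can join $\Pi$ only at the first event of $s$ above it. So the table can be maintained: a generation that has lost its protection never regains it.

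A new generation receives the least identifier that is absent from the rows of the earlier protected generations. The table has $O(BM)$ identifiers, so $O(BM)$ values suffice. We may assume that $B$ is at most polynomial in $n$ (otherwise add $\log B$ to the length of identifiers; only polylogarithmic $B$ is used). Identifiers then have $O(\log n)$ bits. By (2) and induction, the members of each $\mathrm{Hold}_\gamma$ have distinct identifiers.

**Lemma 10.** *Let $g,g'$ be $R$-terminal. Let $x,x'$ be the last $s$-edges in $R$ of $E({\downarrow}g)$ and $E({\downarrow}g')$. Distinct generations $\gamma\in\mathrm{Hold}(x)$ and $\gamma'\in\mathrm{Hold}(x')$ have distinct identifiers.*

*Proof.* Assume $x\le x'$. If $\gamma'\le\gamma(x)$, both generations lie in $\mathrm{Hold}_{\gamma(x)}$ by (2). Otherwise, let $a$ be the event at which $\gamma'$ begins. It suffices to prove that $\gamma(x)$ is protected at $a$. We may assume $\gamma(x)\ge1$, so that $x$ and $a$ lie in a cluster $C$ and have phase at least 2.

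Let $D={\downarrow}g\cap{\downarrow}a$, and let $v$ be the largest clock in $D\cap C$. Apply (P) to an event of $D\cap C$ with clock $v$. We get a hole of ${\downarrow}a$ whose tail $f$ is in $D\cap C$ and has clock $v$. So $\beta=\mathrm{cur}(f)$ belongs to $\Pi(a)$. Let $x_0$ be the $s$-edge that defines the birth of $\beta$.

If $x_0\le x$, both edges lie in the phases $\mathrm{ph}(f)-1$ and $\mathrm{ph}(f)$. Hence $\kappa(x)-\kappa(x_0)<2F$.

If $x<x_0$, consider the tails of the $s$-edges strictly between them. They lie outside $D$ and are not above $\beta$. By (S), their phase is at most that of $\beta$, so their clock is less than $v$. Lemma 4(1) gives $\kappa(x_0)-\kappa(x)\le3n+1$.

In both cases $\gamma(x)$ is within distance 1 of the birth of $\beta$. ∎

Every identifier stored below belongs to a set $\mathrm{Hold}(x)$ as in this lemma, where $g$ is the top of the view or the event of a record. So *within a given region, stored beacons and generations can be tested for equality*.

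#### 3.4.3 Lists and records

To each $g\in R$ we attach a list $\Lambda(g)$ of beacons of $R$ held in ${\downarrow}g$. It is sorted by phase, with ties marked and with the beacons of phase $\mathrm{ph}(g)$ marked. We require:

**(L)** $\Lambda(g)$ contains every beacon of $R$ that is held in ${\downarrow}g$ and is confirmed anywhere in the trace.

To obtain $\Lambda(e)$, start from the list of a predecessor in $R$ of largest phase $\sigma$, or from the empty list. If the other predecessor is also in phase $\sigma$ of $R$, add its beacons of phase $\sigma$. Add the beacons placed at $e$, and delete those that are no longer held. This preserves (L), because by (S) the confirmed beacons of earlier phases are below the chosen predecessor.

The *record* of an event $g$ of phase at least 2 consists of $Q_1(g)$, $\mathrm{cur}(g)$, $\Lambda(g)$ and $\mathrm{ph}(g)\bmod3$.

**Lemma 11.** *The records of two $R$-terminal events $g,g'$ of the same cluster determine the order between their phases.*

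*Proof.* Suppose $\mathrm{ph}(g')\le\mathrm{ph}(g)$, and let $\beta=\mathrm{cur}(g')$. By (S), $\beta\in E({\downarrow}g)$. Apply (P) to a path from $\beta$ to $g'$ whose edges point to $\beta$. It shows that $\beta$ is referenced at every entry above it in $T\cap R$, so it is not released. By (L), $\beta\in\Lambda(g)$.

Conversely, $\mathrm{cur}(g')\in\Lambda(g)$ implies $\mathrm{ph}(g')\le\mathrm{ph}(g)+1$. Test both this membership and the symmetric one. If only one holds, it gives the order. If both hold, the phases differ by at most 1, and their residues decide. ∎

A process of $Q_1(g)$ is *present* in an ideal containing $g$ if its hole lies in $R$. Presence can only be lost as the ideal grows. A view stores some records, each with its set of present processes, subject to two invariants.

**(R1)** There is at most one record per cluster, and each has at least $0.6M$ present processes. Its event is the top of the view, or has an outgoing edge whose head is in the view but outside $R$. In particular it is $R$-terminal.

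**(R2)** Suppose that the view meets a cluster $C$ in some phase at least 2, and that *every* event of $C$ in the view has at least $0.6M$ present processes. Then the view stores the record of an event of largest phase in its part of $C$.

At a meeting, update the present processes and discard the records with fewer than $0.6M$ of them. Two remaining records belong to the same cluster if and only if they share a present process, by Lemma 3. In that case retain one of larger phase, using Lemma 11. If $\mathrm{ph}(e)\ge2$, use the record of $e$ for its cluster.

This preserves (R1). It also preserves (R2), because its hypothesis passes from ${\downarrow}e$ to whichever of $V,V'$ contains an event of largest phase.

Call a record *trusted* if it has at least $0.7M$ present processes. Within a cluster, $|Q_1(g)\setminus Q_1(g')|\le0.06M$. So by (R2), a trusted record has the largest phase of its cluster in the view.

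**Lemma 12.** *Let $\{U,U'\}=\{V,V'\}$. Let $x,x'$ be their last $r$-edges in $R$, with $\gamma(x)\ge1$ and $\gamma(x')\ge\gamma(x)+2$, and let $C$ be their cluster. Then $U'$ reaches a larger phase of $C$ than $U$. Moreover, $U$ stores a trusted record of $C$ in which $r$ is present.*

*Proof.* Let $v$ be the largest clock in $U\cap C$. Process $r$ shows more than $G$ clock values in $C\cap(U'\setminus U)$. By Lemma 4(1), some $g'\in U'\cap C$ has clock at least $v+G-3n>v+F$. This proves the first claim.

Each process of $Q_{v+1}(g')$ has an event in $R\setminus U$, so it has not left $R$ in $U$. For every $g\in U\cap C$, at least $0.94M$ of these processes lie in $Q_1(g)$, and they are present. By (R2), $U$ stores the record of some $g$ of largest phase, and it is trusted.

Finally, $\kappa(x)\ge4F$. So the first $3n+1$ clock values of $r$ in $C$ are all less than $\mathrm{ck}(g)$. Lemma 4(2) gives $r\in Q_1(g)$, and $r$ is present because $x$ is its hole. ∎

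#### 3.4.4 Comparing edges

At each scale, a process with view ${\downarrow}g$ stores the following.

- Its table, its slots and flags, and the number of clock values it has shown in its current phase, up to $3n+1$.
- The values $\min(\mathrm{ck}(g),2F)$ and $\mathrm{ck}(g)\bmod3F$, the sets $Q_1(g)$ and $Q_{\mathrm{ck}(g)}(g)$, the list $\Lambda(g)$, and the records.
- For each hole, the beacons that its process holds in the region of that hole.
- For each kept edge $z$: its process, its pointers, $\min(\mathrm{ck}(z),2F)$, $\mathrm{ck}(z)\bmod F$ and $\min(\kappa(z),G)$, and whether it is a hole or lies in the region of $g$.
- For each kept edge $z$: the stamp of $z^*$ and $\min(\kappa(z^*)-\kappa(z),2G)$. Here $z^*$ is the last edge of the view on the same process and in the same region as $z$.

A record takes $O(BM\log n)$ bits. There are at most $n/(0.6M)$ of them, since their sets of present processes are disjoint. So the total is $O(Bn\log n)$ bits per scale, as announced.

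*Equality.* We compare two kept edges of the same process scale by scale. Suppose that they are known to lie in the same region. If one clock is less than $2F$, we compare the clocks directly. Otherwise we test whether their beacons $\mathrm{cur}$ and their clocks modulo $F$ agree. If they do, the clocks are equal. If they do not, the edges are different.

*Membership.* Let $z$ be an $r$-edge kept by $V$, and let $b$ be the $r$-hole of $V'$. We have $z\in E(V')$ if and only if $z\le b$. We first decide this when $z$ is the $r$-hole of $V$. For the other $z$, we may then assume that this hole is later than $b$. Edges leaving $\bot$ are handled directly.

We compare the clocks of $z$ and $b$ scale by scale. Suppose that both lie in $R$.

1. If $\kappa(z)<G$ or $\kappa(b)<G$, the stored values decide.

2. If the generations of $z^*$ and $b$ differ by at most 1, their stamps reveal it and give $\kappa(z^*)-\kappa(b)$. This has absolute value less than $2G$, and we compare it with $\kappa(z^*)-\kappa(z)$.

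3. Suppose that these generations differ by at least 2, and that $z$ is the hole, so $z=z^*$. By Lemma 12, the view with the earlier hole has a trusted record in which $r$ is present. If only one view has such a record, we are done. If both do, these records belong to the cluster of $z$ and $b$, and each has the largest phase in its view. Lemmas 11 and 12 then tell which hole is earlier.

4. In the remaining case, $\gamma(z^*)\ge\gamma(b)+2$. By Lemma 12, $V'$ has a trusted record for the cluster, of some event $g'$, and $V$ reaches a later phase. We claim that
$$\mathrm{cur}(b)\in\Lambda(g'),\qquad\text{and}\qquad \mathrm{ph}(z)\le\mathrm{ph}(g')\ \Rightarrow\ \mathrm{cur}(z)\in\Lambda(g').$$
Both beacons are then confirmed and of phase less than $\mathrm{ph}(g')$, so they are in $E({\downarrow}g')$ by (S). By (L), it remains to see that they are held there. The first is referenced in $V'$, hence held. Suppose that the second were released in ${\downarrow}g'$. The entry that flagged it would lie in $V$ by (S). This contradicts (B), since $\mathrm{cur}(z)$ is referenced in $V$.

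   So if $\mathrm{cur}(z)\notin\Lambda(g')$, then $\mathrm{ph}(z)>\mathrm{ph}(g')\ge\mathrm{ph}(b)$. Otherwise the list $\Lambda(g')$ compares the phases of $z$ and $b$, and the clocks modulo $F$ settle a tie.

This proves Proposition 7(1). For the two holes of each process, it also finds the first scale at which their clocks differ.

#### 3.4.5 Updating the data

We compute the clocks of $e$ scale by scale, knowing at each step which of $g_p,g_q$ lie in the region $R$ of $e$. If both do, we must compare their clocks. This is direct if one is less than $2F$. Otherwise they lie in the cluster of $e$, and we use Lemma 11 and the clocks modulo $F$.

The stored sets $Q_{\mathrm{ck}(g)}(g)$ then tell whether $e$ ticks, and the new sets $Q$ are obtained by taking unions. We learn whether $e$ changes the clock or the phase of $p$ and $q$. An edge of $E(V)$ lies in $R$ if and only if it lies in the region of $g_p$ and $g_p\in R$; the same holds for $V'$. This proves Proposition 7(2).

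Now suppose that $\mathrm{Keep}({\downarrow}e)$ is given. An old kept edge is a candidate, so the view that is more recent on its process keeps it. We copy its item from that view. If the process is $p$ or $q$, we adjust the data on $z^*$ at the scales where $e$ lies in the region of $z$.

The pointers of the new edges come from those of the incoming edges and from the slots of $p$ and $q$. The beacons referenced in ${\downarrow}e$, and the set $\Pi(e)$, are read from the kept edges in $R$. This gives the flags, the tables and any new identifiers. The list $\Lambda(e)$ is obtained as in Section 3.4.3, using the held beacons stored with the holes.

Finally, the comparison of holes and the regions of $e$ tell which processes remain present in each record. So the records can be updated as described. This completes the proof of Proposition 7, and hence of Theorem 2. ∎

## 4 Applications

We return to arbitrary distributed alphabets.

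### 4.1 Zielonka's theorem

An asynchronous automaton is *locally rejecting* [6] if each process can tell from its local state whether its view is a prefix of a trace of the language. A process that knows the state of $\mathcal A$ on its view can do so. Theorem 2 thus gives the following.

**Theorem 13.** *The language of a diamond automaton with $N\geq2$ states over $n$ processes is accepted by a deterministic, locally rejecting asynchronous automaton with*
$$2^{O(n\log^8n)}\cdot N^{O(n\log^5n)}$$
*local states per process.*

For $N$ polynomial in $n$, this is $2^{n\log^{O(1)}n}$. It matches the lower bound $2^{\Omega(n)}$ of [6] for locally rejecting automata, up to the polylogarithmic factor in the exponent. For tracking, the bound is nearly optimal for all values of $n$ and $N$.

**Theorem 14.** *For all $n\ge6$ and $N\ge2$, there is a diamond automaton with $N$ states over $n$ processes such that, in every asynchronous automaton tracking it, some process has at least $N^{(n-5)/4}$ local states.*

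*Proof.* Let $m=\lfloor n/2\rfloor$, and take processes $r_1,\dots,r_m,c_1,\dots,c_m$; a remaining process stays idle. For $x\in\mathbb Z_N$, the letter $(i,j,x)$ involves $r_i$ and $c_j$, and adds $x$ to a state in $\mathbb Z_N$.

Given a matrix $(x_{ij})$, perform the letters $(i,j,x_{ij})$ row by row. The view of $r_i$ then consists of the first $i$ rows, and that of $c_j$ consists of the first $j$ columns. After a further letter $(i,j,0)$, process $r_i$ knows the sum of the entries in the union of these two sets.

So the $2m$ local states determine all these sums. By subtraction they determine all the sums $\sum_{i'>i,\,j'>j}x_{i'j'}$, and hence all $x_{ij}$ with $i,j\ge2$. Some process therefore has at least $N^{(m-1)^2/2m}\ge N^{(n-5)/4}$ states. ∎

### 4.2 A gossip automaton

We consider the problem as posed in [13]. After any trace, and for all $p,q,r$, the local states of $p$ and $q$ must determine whether every $r$-event in the view of $p$ is in the view of $q$. This differs from the gossip transducer of [1], which outputs the whole causal order between the latest events.

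**Theorem 15.** *Over every distributed alphabet with $n$ processes, the gossip problem is solved by an asynchronous automaton with $O(n\log^2n)$ bits per process. Over some alphabets, $n-2$ bits are necessary.*

*Proof.* Pass to pair traces. Call an $r$-edge *opening* if its tail is the first event of $r$ in a block. Let a view keep its holes and the last opening edge of each process. This is a selection of weight 2.

It is easy to maintain, since Proposition 7(1) tells which view is more recent on each process. The query on $p,q,r$ asks whether the last opening $r$-edge of the view of $p$, if any, is an edge of the view of $q$. Proposition 7(1), applied to a silent meeting of $p$ and $q$, answers it.

For the lower bound, let $p$ meet an arbitrary subset of the $n-2$ processes other than $p$ and $q$, while $q$ stays idle. The local state of $p$ determines this subset. ∎

## 5 Conclusion

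A process can know the state of a regular specification on its causal past with $n\log N\cdot\log^{O(1)}n$ bits, and it cannot do so with $o(n\log N)$ bits. This gives near-optimal forms of the locally rejecting Zielonka theorem and of the gossip automaton. The lower bounds used here concern tracking and locally rejecting automata. We claim none for automata that only have to accept with a global condition.

We have made no attempt to optimize the logarithmic factors, and we do not know whether they can be removed. Our automata are also not cascade products. It would be interesting to know whether the local cascades of [1], or the formulas of their logic, can achieve a comparable size.
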